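\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathop{\mathbb{E}}}
\newcommand{\bb}{\mathbf}
\newcommand{\e}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ind}[1]{1\big[#1\big]}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{On context-free sets and automatic sequences in independent bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ and $\ell$ be multiplicatively independent. We prove that an $\ell$-automatic sequence which has mean zero along arithmetic progressions is orthogonal to every set of integers whose base-$k$ expansions form a context-free language. The grammar may have any degree of ambiguity, and the saving exceeds every power of the logarithm. We also prove an asymptotic version of Cobham's theorem for $k$-context-free sequences when $\ell$ has a prime factor not dividing $k$, and we confirm Konieczny's conjecture on the bases of asymptotically automatic sequences.
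\end{abstract}

\maketitle

\section{Introduction}

A sequence $\bb a=(a_n)_{n=0}^\infty$ over a finite alphabet is \emph{$k$-automatic} if its \emph{$k$-kernel}
\[
\mathcal N_k(\bb a):=\left\{(a_{k^in+r})_{n=0}^\infty \ \middle|\ i\geq 0,\ 0\leq r<k^i\right\}
\]
is finite. Equivalently, the base-$k$ expansions of the integers in each level set of $\bb a$ form a regular language. By Cobham's theorem \cite{Cob}, only eventually periodic sequences are automatic in two multiplicatively independent bases.

This incompatibility of bases survives the removal of sets of density zero. Write $\bb a\simeq\bb b$ if $a_n=b_n$ for almost all $n$, and call $\bb a$ \emph{asymptotically $k$-automatic} if $\mathcal N_k(\bb a)/{\simeq}$ is finite. Extending his work with Byszewski \cite{BK}, Konieczny \cite{K1} showed that a sequence with this property in two multiplicatively independent bases is \emph{asymptotically invariant under a shift}, that is, $(a_{n+h})_{n=0}^\infty\simeq\bb a$ for some $h\geq1$. He developed the theory further in \cite{K2}.

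Our aim is to pass from regular languages to the next level of the Chomsky hierarchy. A set $A\subset\NN_0$ is \emph{$k$-context-free} if the base-$k$ expansions of its elements form a context-free language. A sequence over a finite alphabet is $k$-context-free if all its level sets are (see e.g.\ \cite{Mos}). Such sequences need not be asymptotically automatic: one example records whether the binary expansion of $n$ has odd length and middle digit $1$. Arguments based on finiteness of kernels are therefore unavailable.

The main result excludes correlation between the two bases, and not only equality. Call a bounded complex sequence $\bb b$ \emph{aperiodic} if it has mean zero along every arithmetic progression. We show in Theorem \ref{thm:main} that if $k$ and $\ell$ are multiplicatively independent, $A$ is $k$-context-free, and $\bb b$ is $\ell$-automatic and aperiodic, then
\[
\sum_{n\in A,\ n<N} b_n\ll N\exp\big(-(\log N)^{\gamma}\big)\qquad\text{for each } 0<\gamma<1/3.
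\]
Thus, if some nondeterministic pushdown automaton reading base-$k$ digits detects a bias in an $\ell$-automatic sequence, then so does some congruence.

In Section \ref{sec:cf} we prove an approximation theorem for arbitrary context-free languages. On words of length $L$, such a language is close in mean to a sum of $\exp(L^{2/3+o(1)})$ products of functions, each of which ignores one of five prescribed blocks of letters. This is the step which deals with ambiguity.

In Section \ref{sec:corr} we show that these products have exponentially small correlation with an aperiodic automatic sequence in an independent base, and deduce the main result. As an application, we obtain equidistribution of the base-$\ell$ sum of digits in residue classes along all $k$-context-free sets that are not too sparse.

In Section \ref{sec:kernel} we turn to kernels. A $k$-context-free sequence is either asymptotically invariant under a shift or has, up to a constant factor, as many distinct subsequences as possible for every modulus coprime to $k$. We derive a context-free version of Konieczny's theorem, valid when $\ell$ has a prime factor not dividing $k$. We do not settle the symmetric problem, in which context-freeness is all that is assumed in both bases.

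In Section \ref{sec:bases} we determine all possible sets of bases in which a sequence can be asymptotically automatic, proving \cite[Conj.\ 3.5]{K2}.

\subsection{Notation}
We write $\NN=\{1,2,\dots\}$, $\NN_0=\NN\cup\{0\}$ and $[N]=\{0,1,\dots,N-1\}$. The set of base-$k$ digits is $\Sigma_k$, and $[w]_k$ is the integer represented by $w\in\Sigma_k^*$. Allowing leading zeros, we identify $[k^L]$ with $\Sigma_k^L$; the digit in \emph{position} $i\in[L]$ is the coefficient of $k^i$. The $p$-adic valuation is $\nu_p$ and the fractional part of $x$ is $\{x\}$. The symbol $\EE$ denotes the average over a finite set, and $\ind{\cdot}$ is the indicator of a statement. ``Almost all'' means all outside a set of density zero. Constants, including those implied by $O(\cdot)$ and $\ll$, may depend on the bases and on the sets and sequences under discussion.

\section{Context-free languages}\label{sec:cf}

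If $A$ is $k$-context-free, then so is the language of all non-empty words $w$ with $[w]_k\in A$, leading zeros included. We always generate this language by a grammar in Chomsky normal form. A derivation of a word of length $L$ is then a binary tree whose vertices are labelled by nonterminals and whose leaves correspond to the positions in $[L]$. The positions below a vertex form an interval, which we call its \emph{span}.

Let $I_1,\dots,I_5\subset[L]$ be pairwise disjoint non-empty intervals. A \emph{cylinder function} for these intervals is a product
\[
\Phi=\Phi_1\Phi_2\Phi_3\Phi_4\Phi_5,\qquad \Phi_s\colon[k^L]\to[-1,1],
\]
where $\Phi_s(n)$ does not depend on the digits of $n$ in positions from $I_s$. This notion comes from multiparty communication complexity \cite{BNS}. Note that products of cylinder functions are cylinder functions.

\begin{theorem}\label{thm:approx}
For each $k$-context-free set $A$ there is a constant $C$ with the following property. Let $I_1,\dots,I_5\subset[L]$ be as above and let $0<\e\leq1/2$. Then there exists $\varphi\colon[k^L]\to[0,1]$ such that
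\[
\EE_{n\in[k^L]}\abs{1_A(n)-\varphi(n)}\leq\e
\]
and $\varphi$ is a sum of at most $\exp\big(CL^{2/3}\log L\,\log(1/\e)\big)$ cylinder functions.
\end{theorem}

The starting point is the observation behind the interchange lemma \cite{ORW}: cutting a derivation tree at one vertex expresses $A\cap[k^L]$ as a union of $m=O(L^2)$ product sets. Yamakami \cite{Yam} used such product sets to study correlations of context-free languages with a language defined by inner products. For an ambiguous grammar the sets may overlap heavily, and inclusion--exclusion produces $2^m$ terms. We can only afford $\exp(o(L))$ terms, so even $\exp(\sqrt m)$ would be too many.

The next lemma brings the exponent of $m$ below $1/2$. The underlying phenomenon is that set disjointness has small quantum communication complexity under product distributions, which is due to Bottesch, Gavinsky and Klauck \cite{BGK}. We give a direct proof of the form that we need. Its first step follows Babai, Frankl and Simon \cite{BFS}, and its second is the polynomial approximation of Nisan and Szegedy \cite{NS}.

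\begin{lemma}\label{lem:disj}
Let $X,Y$ be non-empty finite sets, $m\geq2$ and $0<\e\leq1/2$. Let $P(x),Q(y)\subset[m]$ for $x\in X$, $y\in Y$. Then there exists $\psi\colon X\times Y\to[0,1]$ such that
\[
\EE_{x,y}\Big|\psi(x,y)-\ind{P(x)\cap Q(y)=\emptyset}\Big|\leq2\e
\]
and $\psi$ is a sum of at most $\exp\big(Cm^{1/3}\log m\,\log(1/\e)\big)$ functions $\alpha(x)\beta(y)$, where $\alpha,\beta$ take values in $[-1,1]$. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Put $r=\lceil m^{2/3}\rceil$. For $Q\subset K\subset[m]$, let
\[
E(Q,K)=\{x\in X\mid P(x)\cap Q=\emptyset,\ \#(P(x)\cap K)>r\}.
\]
Call $E(Q,K)$ \emph{large} if it has at least $\e\#X$ elements. There are $3^m$ pairs $(Q,K)$, and $\lceil2m/\e\rceil$ independent random points of $X$ miss a given large set with probability at most $e^{-2m}<3^{-m}$. Hence there is a set $X_0\subset X$ with $\#X_0\leq\lceil2m/\e\rceil$ which meets every large $E(Q,K)$.

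Given $y\in Y$, start with $K=[m]$. As long as $E(Q(y),K)$ is large, choose a point $x\in X_0$ in it and replace $K$ with $K\setminus P(x)$. Each step preserves the inclusion $Q(y)\subset K$ and removes more than $r$ elements. After at most $m^{1/3}$ steps we arrive at a set $K(y)\supseteq Q(y)$ for which $E(Q(y),K(y))$ is not large. The family $\mathcal K=\{K(y)\mid y\in Y\}$ satisfies
\[
\#\mathcal K\leq(\#X_0+1)^{m^{1/3}}.
\]

Let $T_d$ be the Chebyshev polynomial of degree $d$, and put
\[
p(z)=\left(\frac{T_d(1+(1-z)/r)}{T_d(1+1/r)}\right)^2.
\]
We have $\abs{T_d}\leq1$ on $[-1,1]$ and $T_d(1+1/r)\geq\frac12(1+\sqrt{2/r})^d$. We can therefore choose $d\ll\sqrt r\log(1/\e)$ so that $p(0)=1$ and $0\leq p(z)\leq\e$ for $1\leq z\leq r$. Define
\[
\psi(x,y)=\ind{\#(P(x)\cap K(y))\leq r}\cdot p\big(\#(P(x)\cap Q(y))\big).
\]
If the first factor is $1$ then $\#(P(x)\cap Q(y))\leq r$, so $\psi(x,y)$ lies in $[0,1]$ and is within $\e$ of the required value. If the first factor is $0$ then $\psi(x,y)$ equals the required value unless $x\in E(Q(y),K(y))$. The mean error is thus at most $2\e$.

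Let $D=\min(2d,r)$. For integers $0\leq z\leq r$, Newton's formula gives $p(z)=\sum_{t\leq D}c_t\binom zt$, where $c_t$ is the $t$-th forward difference of $p$ at $0$. Since $p(0),\dots,p(r)\in[0,1]$, we have $\abs{c_t}\leq2^t$ for $t \leq D$. Consequently $\psi(x,y)$ equals
\[
\sum_{K\in\mathcal K}\ \sum_{J\subset[m],\ \#J\leq D}c_{\#J}\,\ind{\#(P(x)\cap K)\leq r,\ J\subset P(x)}\,\ind{K(y)=K,\ J\subset Q(y)}.
\]
Splitting each summand into $2^D$ equal parts, we obtain at most $\#\mathcal K\cdot(2m+2)^D$ terms of the required shape.
\end{proof}

\begin{lemma}\label{lem:separate}
Every derivation tree of a word of length $L$ has a vertex whose span contains one of the intervals $I_1,\dots,I_5$ and is disjoint from another.
\end{lemma}

\begin{proof}
Take a lowest vertex whose span contains at least three of the intervals. At most one interval meets the spans of both its children, so the span $J$ of some child contains at least one interval. By minimality, $J$ contains at most two. At most two further intervals meet $J$, one at each end. Hence some interval is disjoint from $J$.
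\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Fix distinct $s,t\in\{1,\dots,5\}$. Consider the $O(L^2)$ pairs $(V,J)$, where $V$ is a nonterminal and $J\subset[L]$ is an interval which contains $I_s$ and is disjoint from $I_t$. For $w\in\Sigma_k^L$, let $P_{s,t}(w)$ be the set of pairs such that $V$ derives the subword of $w$ occupying $J$. Let $Q_{s,t}(w)$ be the set of pairs such that the start symbol derives the string obtained from $w$ by replacing that subword with $V$. A common element of these two sets shows that $[w]_k\in A$. Conversely, by Lemma \ref{lem:separate}, each derivation of $w$ yields a common element for some $s,t$. Therefore
\[
1_A([w]_k)=1-\prod_{s\neq t}\ind{P_{s,t}(w)\cap Q_{s,t}(w)=\emptyset}.
\]

Fix the digits of $w$ outside $I_s\cup I_t$. Then $P_{s,t}(w)$ depends only on the digits in $I_s$, and $Q_{s,t}(w)$ only on those in $I_t$. Apply Lemma \ref{lem:disj}, with $\e/40$ in place of $\e$, for each choice of the fixed digits. Padding with zero terms, we may assume that the number $T$ of terms is always the same, and $\log T\ll L^{2/3}\log L\log(1/\e)$. We obtain a function $\psi_{s,t}\colon\Sigma_k^L\to[0,1]$ which approximates the $(s,t)$-factor above with mean error at most $\e/20$. It is a sum of $T$ products $\alpha\beta$ in which $\alpha$ ignores the digits in $I_t$ and $\beta$ ignores those in $I_s$. Each such product is a cylinder function.

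The function $\varphi=1-\prod_{s\neq t}\psi_{s,t}$ is a sum of at most $1+T^{20}$ cylinder functions. Since all twenty factors take values in $[0,1]$, so does $\varphi$, and its mean distance from $1_A$ is at most $\e$.
\end{proof}

\section{Correlations}\label{sec:corr}

Statistical independence of digital conditions in different bases goes back to a problem of Gelfond \cite{Gel} on sums of digits in coprime bases, which was solved by B\'esineau \cite{Bes} and, with a power saving, by Kim \cite{Kim}. Intersections of automatic sets in several bases are treated in the recent preprint \cite{Pre}. In these works all the conditions are recognised by finite automata. We allow an arbitrary context-free condition in one of the bases.

For a finitely supported $f\colon\ZZ\to\CC$, we use the unnormalised Gowers norm
\[
\norm{f}_{U^6}^{64}=\sum_{y\in\ZZ}\ \sum_{\bb y\in\ZZ^6}\ \prod_{\omega\in\{0,1\}^6}\cC^{\abs\omega}f(y+\omega\cdot\bb y),
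\]
where $\cC$ is complex conjugation and $\abs\omega=\sum_i\omega_i$. We call a bounded sequence $\bb b$ \emph{uniform} if there is $c>0$ such that
\begin{equation}\label{eq:uniform}
\norm{1_P\bb b}_{U^6}^{64}\ll N^{7-c}\quad\text{for all $N$ and all arithmetic progressions }P\subset[N].
\end{equation}
We rely on the following result of Byszewski, Konieczny and M\"ullner. It combines Theorems A and C of \cite{BKM}, the remark after Theorem C, and the estimate for restrictions to progressions in Section 2 of that paper.

\begin{theorem}[\cite{BKM}]\label{thm:BKM}
Let $\bb b$ be a complex-valued $\ell$-automatic sequence. If $\bb b$ is aperiodic then it is uniform. In general, $\bb b=\bb b^{\mathrm{str}}+\bb b^{\mathrm{uni}}$, where both summands are $\ell$-automatic, $\bb b^{\mathrm{uni}}$ is uniform, and $\bb b^{\mathrm{str}}$ is a function of a periodic sequence, a forward synchronising sequence and a backward synchronising sequence, in a base which is a power of $\ell$.
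\end{theorem}

Informally, $b^{\mathrm{str}}_n$ depends only on a residue of $n$ and on its first and last few digits. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $k,\ell\geq2$ be multiplicatively independent, let $A\subset\NN_0$ be $k$-context-free, let $\bb b$ be a complex-valued $\ell$-automatic sequence, and let $0<\gamma<1/3$. Then
\[
\sum_{n\in A\cap[N]}b_n=\sum_{n\in A\cap[N]}b_n^{\mathrm{str}}+O_\gamma\Big(N\exp\big(-(\log N)^\gamma\big)\Big).
\]
If $\bb b$ is aperiodic, then the left-hand side is $O_\gamma\big(N\exp(-(\log N)^\gamma)\big)$.
\end{theorem}

Aperiodicity is necessary for the last conclusion, because arithmetic progressions are context-free. So is the independence of the bases, as the Thue--Morse sequence and its level sets show. We record two consequences before turning to the proof. Let $s_\ell(n)$ denote the sum of the base-$\ell$ digits of $n$.

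\begin{corollary}
Let $k,\ell,A,\gamma$ be as in Theorem \ref{thm:main}, and let $m\in\NN$ be coprime to $\ell-1$. Then for each $r\in\ZZ$,
\[
\#\{n\in A\cap[N]\mid s_\ell(n)\equiv r\bmod m\}=\frac{\#(A\cap[N])}m+O_{m,\gamma}\Big(N\exp\big(-(\log N)^\gamma\big)\Big).
\]
\end{corollary}

\begin{proof}
The sequence $\ind{s_\ell(n)\equiv r\bmod m}-1/m$ is $\ell$-automatic, and it is aperiodic by \cite{Gel}.
\end{proof}

This is an asymptotic formula for many sets of density zero, such as the set of integers with equally many binary zeros and ones.

\begin{corollary}\label{cor:two}
Suppose that $A$ is context-free in two multiplicatively independent bases. Then $\sum_{n\in A\cap[N]}b_n=o(N)$ for every aperiodic sequence $\bb b$ which is automatic in some base.
\end{corollary}

\begin{proof}
The base of $\bb b$ is multiplicatively independent of at least one of the two given bases.
\end{proof}

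To prove Theorem \ref{thm:main}, we look for five blocks of base-$k$ digits such that altering any one of them randomises the same block of base-$\ell$ digits. This is the only place where multiplicative independence is used.

\begin{lemma}\label{lem:windows}
Let $k,\ell\geq2$ be multiplicatively independent. There is $C_0\in\NN$ such that for each $g\in\NN$ there exist $j\leq C_0g$ and pairwise disjoint intervals $I_1,\dots,I_5\subset[C_0g]$ with the following property. If $i_s=\min I_s$ and $M_s$ is the order of $k^{i_s}$ in the additive group $\ZZ/\ell^j\ZZ$, then
\begin{equation}\label{eq:windows}
2^g\leq M_s\leq2^{-g}k^{\#I_s}\qquad(1\leq s\leq5).
\end{equation}
\end{lemma}

\begin{proof}
Note that $M_s$ is the reduced denominator of $k^{i_s}/\ell^j$. Suppose first that some prime divides $\ell$ but not $k$. Take $j=g$, so that $2^g\leq M_s\leq\ell^g$ whatever $i_s$ is. Five consecutive intervals of length $Cg$ will do, where $k^C\geq2\ell$.

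Suppose next that every prime factor of $\ell$ divides $k$. Choose a prime $p\mid\ell$ which maximises $\nu_p(\ell)/\nu_p(k)$, and put $u=\nu_p(\ell)$, $v=\nu_p(k)$. Then $D=k^u/\ell^v$ is an integer not divisible by $p$, and $D>1$ by multiplicative independence. Choose an integer $C\geq2$ with $D^C\geq2k^u$. Put $x_s=C^sg$ for $0\leq s\leq5$, and
\[
j=vx_5,\qquad I_s=\big[u(x_5-x_s),\,u(x_5-x_{s-1})\big)\cap\ZZ.
\]
Then $k^{i_s}/\ell^j=D^{x_5-x_s}/\ell^{vx_s}$, whence $2^g\leq p^{x_s}\leq M_s\leq\ell^{vx_s}$. Finally,
\[
k^{\#I_s}=\ell^{vx_s}\big(D^C/k^u\big)^{x_{s-1}}\geq2^gM_s.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:cyl}
Let $k,\ell\geq2$ be multiplicatively independent and let $\bb b$ be $\ell$-automatic and uniform. There is $c>0$ such that for each sufficiently large $L$ there are pairwise disjoint non-empty intervals $I_1,\dots,I_5\subset[\lfloor L/2\rfloor]$ for which every cylinder function $\Phi$ satisfies
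\[
\Big|\EE_{n\in[k^L]}b_n\Phi(n)\Big|\ll e^{-cL}.
\]
\end{proposition}

The proof removes $\Phi$ by the Cauchy--Schwarz inequality and then isolates a block of base-$\ell$ digits on which a Gowers norm appears. A reduction of this kind was used by Spiegelhofer \cite{Spi} for the level of distribution of the Thue--Morse sequence.

\begin{proof}
We may assume that $\abs{b_n}\leq1$. Apply Lemma \ref{lem:windows} with $g=\lfloor\delta L\rfloor$, where $\delta>0$ is a constant small enough that $C_0g\leq L/2$ and $\ell^j\leq k^{L/2}$. Let $Y=\ell^\mu$ be the largest power of $\ell$ not exceeding $2^g$. Then $Y\leq M_s\leq\ell^j$ for all $s$, and $Y$ grows exponentially with $L$.

\smallskip\noindent\textit{Step 1: removing $\Phi$.}
Extend each $\Phi_s$ to $\NN_0$ with period $k^L$. For $h\in\prod_s[M_s]$, put $S(h)=\sum_sh_sk^{i_s}$. By \eqref{eq:windows}, $0\leq S(h)<k^{L/2}$. Hence
\[
\EE_{n\in[k^L]}b_n\Phi(n)=\EE_{n\in[k^L]}\EE_h\,b_{n+S(h)}\prod_s\Phi_s(n+S(h))+O(k^{-L/2}).
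\]
For fixed $h$, the residue of $n+S(h)-h_sk^{i_s}$ modulo $k^L$ is uniformly distributed. Adding $h_sk^{i_s}$ to it produces a carry out of $I_s$ with probability $h_s/k^{\#I_s}\leq2^{-g}$, and otherwise changes only digits in $I_s$. At the cost of an error $O(2^{-g})$, we may thus replace the $s$-th factor with $\Phi_s(n+S(h)-h_sk^{i_s})$, which does not depend on $h_s$. Applying the Cauchy--Schwarz inequality once for each $h_s$, and H\"older's inequality in $n$, we get
\begin{equation}\label{eq:box}
\Big|\EE_{n\in[k^L]}b_n\Phi(n)\Big|^{32}\ll2^{-g}+\EE_{h^0,h^1}\Big|\EE_{n\in[k^L]}\prod_{\omega\in\{0,1\}^5}\cC^{\abs\omega}b_{n+S_\omega}\Big|.
\end{equation}
Here $h^0,h^1$ range independently over $\prod_s[M_s]$ and $S_\omega=\sum_sh_s^{\omega_s}k^{i_s}$.

\smallskip\noindent\textit{Step 2: restrictions of $\bb b$ to a block of digits.}
For $u,v\in\Sigma_\ell^*$, define $\beta_{u,v}\colon\ZZ\to\CC$ by
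\[
\beta_{u,v}([w]_\ell)=b_{[uwv]_\ell}\quad(w\in\Sigma_\ell^\mu),\qquad\beta_{u,v}(y)=0\quad(y\notin[Y]).
\]
The map $w\mapsto b_{[w]_\ell}$ on $\Sigma_\ell^*$ is computed by a finite automaton, so there are only finitely many distinct maps $w\mapsto b_{[uwv]_\ell}$ on $\Sigma_\ell^*$. Hence all functions $\beta_{u,v}$ arise from a finite set of pairs $(u,v)$ which does not depend on $\mu$. For a pair in this set, $\beta_{u,v}$ is an affine reparametrisation of the restriction of $\bb b$ to a progression in $[\ell^{\abs u+\abs v}Y]$. Such a reparametrisation preserves the $U^6$ norm, as does translation. Let $\mathcal F$ be the family of all functions
\[
y\mapsto\beta_{u,v}(y+\kappa-\lambda Y),\qquad u,v\in\Sigma_\ell^*,\quad\kappa,\lambda\in[6].
\]
By \eqref{eq:uniform}, there is a constant $c_1>0$ such that
\begin{equation}\label{eq:family}
\#\mathcal F=O(1),\qquad\norm f_{U^6}^{64}\ll Y^{7-c_1}\quad\text{for all }f\in\mathcal F.
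\end{equation}

\smallskip\noindent\textit{Step 3: averaging over the block.}
Fix $h^0,h^1$. Let $\rho_s\in[\ell^j]$ be the residue of $(h_s^1-h_s^0)k^{i_s}$ modulo $\ell^j$, and write
\[
\rho_s=y_s\ell^{j-\mu}+z_s,\qquad y_s\in[Y],\quad z_s\in[\ell^{j-\mu}].
\]
Put $\bb y=(y_1,\dots,y_5)$. We have $S_\omega=S_{\bb 0}+\sum_s\omega_s\rho_s+x_\omega\ell^j$ for some $x_\omega\in\ZZ$. After discarding $O(\ell^j)$ values of $n$, we can split the range of $n+S_{\bb 0}$ into complete intervals $[x\ell^j,(x+1)\ell^j)$. In such an interval, write
\[
n+S_{\bb 0}=x\ell^j+y\ell^{j-\mu}+z,\qquad y\in[Y],\quad z\in[\ell^{j-\mu}].
\]
Keep $x$ and $z$ fixed and let $y$ vary. Define $\kappa_\omega\in[6]$ and $z'_\omega\in[\ell^{j-\mu}]$ by $z+\sum_s\omega_sz_s=\kappa_\omega\ell^{j-\mu}+z'_\omega$. Then
\[
n+S_\omega=(x+x_\omega)\ell^j+(y+\omega\cdot\bb y+\kappa_\omega)\ell^{j-\mu}+z'_\omega,
\]
and $0\leq y+\omega\cdot\bb y+\kappa_\omega<6Y$. Distinguishing cases according to the integer part $\lambda$ of $(y+\omega\cdot\bb y+\kappa_\omega)/Y$, we find that
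\[
b_{n+S_\omega}=\sum_{\lambda}\beta_{u,v}(y+\omega\cdot\bb y+\kappa_\omega-\lambda Y).
\]
The sum runs over those $\lambda\in[6]$ which occur for some $y\in[Y]$. The word $u$ represents $x+x_\omega+\lambda$, which is non-negative for such $\lambda$, and $v\in\Sigma_\ell^{j-\mu}$ represents $z'_\omega$. Neither word depends on $y$.

Multiply these identities over $\omega$ and sum over $y\in[Y]$. For $\omega=\bb 0$ there is a single term, and it is supported on $y\in[Y]$, so the summation may be extended to $y\in\ZZ$. Averaging over $x$ and $z$, we conclude that
\begin{equation}\label{eq:block}
\Big|\EE_{n\in[k^L]}\prod_\omega\cC^{\abs\omega}b_{n+S_\omega}\Big|\ll k^{-L/2}+\frac1Y\sum_{\bb f}\abs{G_{\bb f}(\bb y)},
\end{equation}
where $\bb f=(f_\omega)_{\omega\in\{0,1\}^5}$ runs over the $O(1)$ tuples of elements of $\mathcal F$ and
\[
G_{\bb f}(\bb y)=\sum_{y\in\ZZ}\prod_\omega\cC^{\abs\omega}f_\omega(y+\omega\cdot\bb y).
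\]

\smallskip\noindent\textit{Step 4: averaging over the shifts.}
The right-hand side of \eqref{eq:block} depends on $h^0,h^1$ only through $\bb y$. As $h^0,h^1$ vary, the residues $\rho_s$ are independent, and $\rho_s$ is uniformly distributed on the multiples of $\ell^j/M_s$ in $[\ell^j]$. Thus $y_s$ takes any given value with probability at most $1/Y+1/M_s\leq2/Y$. By the Cauchy--Schwarz inequality,
\[
\frac1Y\EE_{h^0,h^1}\abs{G_{\bb f}(\bb y)}\ll Y^{-6}\sum_{\bb y\in[Y]^5}\abs{G_{\bb f}(\bb y)}\leq Y^{-7/2}\Big(\sum_{\bb y\in\ZZ^5}\abs{G_{\bb f}(\bb y)}^2\Big)^{1/2}.
\]
The last sum is a Gowers inner product of order $6$ in which each $f_\omega$ appears twice. By the Gowers--Cauchy--Schwarz inequality and \eqref{eq:family}, it is at most $\prod_\omega\norm{f_\omega}_{U^6}^2\ll Y^{7-c_1}$. Hence the right-hand side of \eqref{eq:box} is $O(2^{-g}+k^{-L/2}+Y^{-c_1/2})$, which is exponentially small in $L$.
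\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:BKM}, both assertions reduce to estimating $\sum_{n\in A\cap[N]}b_n$ when $\bb b$ is $\ell$-automatic and uniform. Let $N$ be large and $k^{L-1}<N\leq k^L$. Take the intervals provided by Proposition \ref{prop:cyl}. Fix $\gamma'\in(\gamma,1/3)$ and let $\varphi$ be given by Theorem \ref{thm:approx} with $\e=\exp(-L^{\gamma'})$.

Let $N'$ be the largest multiple of $k^{\lfloor L/2\rfloor}$ not exceeding $N$. The function $1_{[N']}$ ignores the digits in all five intervals, so it is a cylinder function. Applying Proposition \ref{prop:cyl} to each summand of $1_{[N']}\varphi$, we obtain
\[
\Big|\sum_{n\in A\cap[N]}b_n\Big|\ll k^{L/2}+\e k^L+k^L\exp\big(CL^{2/3+\gamma'}\log L-cL\big).
\]
Since $2/3+\gamma'<1$, this is $O_\gamma(N\exp(-L^{\gamma'}))$, which suffices.
\end{proof}

\section{Kernels}\label{sec:kernel}

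Cobham's theorem can be read as a lower bound: a $k$-automatic sequence which is not eventually periodic has an infinite kernel in each independent base. For context-free sequences we prove a quantitative bound of this type, up to equality almost everywhere. Given a sequence $\bb a$ and $Q\in\NN$, let $d_{\bb a}(Q)$ be the number of $\simeq$-classes among the $Q$ sequences $(a_{Qn+r})_{n=0}^\infty$ with $r\in[Q]$.

\begin{theorem}\label{thm:kernel}
Let $\bb a$ be a $k$-context-free sequence which is not asymptotically invariant under a shift. Then there is $c>0$ such that $d_{\bb a}(Q)\geq cQ'$ for all $Q\in\NN$, where $Q'$ is the largest divisor of $Q$ coprime to $k$.
\end{theorem}

For $Q$ coprime to $k$ this is best possible up to the value of $c$. Taking $Q=\ell^j$ with $j\to\infty$ gives the following counterpart of the theorem in \cite{K1}.

\begin{corollary}\label{cor:cobham}
Let $k,\ell\geq2$ and suppose that some prime divides $\ell$ but not $k$. If $\bb a$ is $k$-context-free and asymptotically $\ell$-automatic, then $\bb a$ is asymptotically invariant under a shift.
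\end{corollary}

This time we cut derivation trees in many places. For $L\geq W\geq12$, define a \emph{$W$-box} to be a subset of $\Sigma_k^L$ of the form $\prod_\pi B_\pi$ with $B_\pi\subset\Sigma_k^\pi$. Here $\pi$ runs over the \emph{pieces} of a partition of $[L]$. We require that there are at most $6L/W$ pieces, and that each is a union of at most three intervals and has at most $W$ elements.

\begin{lemma}\label{lem:boxes}
Let $\bb a$ be a $k$-context-free sequence. There is a constant $C$ such that for all $L\geq W\geq12$ the set $[k^L]$ is covered by at most $\exp(CL\log W/W)$ $W$-boxes, on each of which $\bb a$ is constant.
\end{lemma}

\begin{proof}
Fix grammars for the level sets of $\bb a$, with disjoint sets of nonterminals. Each $w\in\Sigma_k^L$ has a derivation tree in one of them. Visit its vertices from the bottom up, and mark a vertex if at least $W/2$ of the leaves below it do not lie below a previously marked vertex. The number of these leaves is then less than $W$, since the tree is binary. At most $2L/W$ vertices are marked in this way. Mark also the root, and then all lowest common ancestors of marked vertices. The last operation at most doubles the count, so there are at most $6L/W$ marked vertices.

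Assign each position to its lowest marked ancestor, and let $\pi_v$ be the set of positions assigned to $v$. Then $\#\pi_v\leq W$. Since the marked set is closed under lowest common ancestors, $v$ has at most two maximal marked proper descendants. The set $\pi_v$ is the span of $v$ with their spans removed, and hence is a union of at most three intervals.

Call the list of spans and labels of the marked vertices the \emph{shape} of the tree. For a given shape, consider all words which have a derivation tree containing vertices with these spans and labels. The sequence $\bb a$ is constant on this set, since the label of the root is prescribed. Membership amounts to one condition for each marked vertex $v$: its label must derive the string formed by the letters in $\pi_v$ and the labels of its maximal marked proper descendants, in their natural order. The set is therefore a $W$-box, and it contains $w$.

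A shape is specified by inserting at most $12L/W$ labelled brackets into a string of $L$ dots. Hence the number of shapes is at most $\sum_{t\leq12L/W}\binom{2L}tO(1)^t\leq\exp(CL\log W/W)$.
\end{proof}

The next proposition says that an identity which holds on a residue class spreads to a much larger class.

\begin{proposition}\label{prop:spread}
For each $k$-context-free sequence $\bb a$ there is $q\in\NN$ with the following property. Let $h,Q_1,Q_2\in\NN$ and $r\in\ZZ$, where $Q_1$ divides a power of $k$ and $Q_2$ is coprime to $k$. If $a_n=a_{n+h}$ for almost all $n\equiv r\bmod Q_1Q_2$, then $a_n=a_{n+h}$ for almost all $n\equiv r\bmod Q_1\gcd(q,Q_2)$.
\end{proposition}

\begin{proof}
With $C$ as in Lemma \ref{lem:boxes}, choose an integer $W\geq12$ such that
\begin{equation}\label{eq:W}
4C\log W+\log2<\frac{W\log k}{3000},
\end{equation}
and put $q=(k^W)!$. Let $U$ be a multiple of $W$ with $Q_1\mid k^U$ and $k^U>h$, and fix $u\in[k^U-h]$. Let $L\geq2U$ tend to infinity through multiples of $W$. We consider integers $n\in[k^L]$ with $n\equiv u\bmod k^U$. For these, $n$ and $n+h$ have the same digits in all positions from $U$ onwards. Divide the positions $U,\dots,L-1$ into $R$ \emph{blocks} of length $W$, so that $L\leq2RW$.

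A \emph{cell} is the set of those $n$ as above for which $n\in B$ and $n+h\in B'$, where $B,B'$ are two of the boxes from Lemma \ref{lem:boxes}. Both $a_n$ and $a_{n+h}$ are constant on a cell, and there are at most $\exp(4CR\log W)$ cells. Assign to each $n$ one cell containing it. Membership in a cell is a conjunction of at most $24R$ conditions, each involving only the digits of $n$ in one piece of $B$ or $B'$. Say that two blocks are \emph{linked} if one of these pieces meets both. A piece meets at most six blocks, so there are at most $360R$ linked pairs.

Call a block \emph{flexible} for $n$ if some change of the digits in that block alone gives another element of the cell of $n$, and \emph{rigid} otherwise. Such changes in pairwise unlinked blocks can be made simultaneously without leaving the cell, because each piece is affected by at most one of them.

\smallskip\noindent\textit{Claim.} For all but $o(k^L)$ of the integers $n$, at least $R/2$ blocks are flexible.

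\smallskip\noindent\textit{Proof.}
Suppose that more than $R/2$ blocks are rigid for $n$. The graph of links between them has average degree at most $1440$. By Tur\'an's theorem, there is a set $\mathcal J$ of at least $R/3000$ pairwise unlinked rigid blocks. No other element $n'$ of the cell agrees with $n$ outside $\mathcal J$. Indeed, copying the digits of $n'$ into $n$ on a single block of $\mathcal J$ gives an integer which agrees with $n$ or with $n'$ on each piece. It therefore lies in the cell, and equals $n$ by rigidity. Thus $n$ is determined by its cell, by $\mathcal J$, and by its digits outside $\mathcal J$. The number of possibilities is at most
\[
\exp(4CR\log W)\cdot2^R\cdot k^{L-RW/3000},
\]
which is $o(k^L)$ by \eqref{eq:W}.\hfill$\triangle$

\smallskip
Let $Z$ and $Z'$ be the sets of $n$ with $a_n\neq a_{n+h}$ which are congruent to $r$ modulo $Q_1Q_2$ and modulo $Q_1\gcd(q,Q_2)$, respectively. By assumption, $Z$ has density zero. Take $n\in Z'$ with at least $R/2$ flexible blocks, and choose $t=2Q_2^2$ blocks independently and uniformly at random. With probability at least $1/2-O(t^2/R)$, which exceeds $1/3$ for large $L$, they are distinct, pairwise unlinked, and include $Q_2^2$ flexible blocks.

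Suppose that this happens, and pick one admissible change in each of these flexible blocks. Each change adds to $n$ a number $\delta k^i$ with $0<\abs\delta<k^W$ and $i\geq U$. This number is divisible by $Q_1$, and its greatest common divisor with $Q_2$ divides $\gcd(q,Q_2)$. At least $Q_2$ of the increments are congruent to each other modulo $Q_2$. Performing a suitable number of the corresponding changes, we reach an element of the same cell which is congruent to $r$ modulo $Q_1Q_2$, and hence lies in $Z$.

For any fixed choice of $t$ blocks, at most $k^{tW}\#(Z\cap[k^L])$ integers in $[k^L]$ agree with an element of $Z\cap[k^L]$ outside these blocks. Averaging over the choice, we see that at most $3k^{tW}\#(Z\cap[k^L])=o(k^L)$ of our integers $n\in Z'$ have at least $R/2$ flexible blocks. Using the Claim and summing over $u$, we get
\[
\#(Z'\cap[k^L])\leq\big(hk^{-U}+o(1)\big)k^L.
\]
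Hence $Z'$ has upper density at most $hk^{W-U}$. It remains to let $U\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Let $q$ be as in Proposition \ref{prop:spread}. Write $Q=Q_1Q'$ and $d=d_{\bb a}(Q)$, and suppose that $Q'\geq(d+1)q$. Put $M=Q_1\gcd(q,Q')$, so that $(d+1)M\leq Q$. For each $m\in[M]$, the $d+1$ numbers $m,m+M,\dots,m+dM$ lie in $[Q]$. Two of them, say $r$ and $r+h$, give asymptotically equal subsequences, where $h=iM$ and $1\leq i\leq d$. By Proposition \ref{prop:spread}, $a_n=a_{n+h}$ for almost all $n\equiv m\bmod M$. Iterating, $a_n=a_{n+d!M}$ for almost all $n\equiv m\bmod M$. Since $m$ was arbitrary, $\bb a$ is asymptotically invariant under a shift, contrary to the assumption. Hence $Q'<(d+1)q\leq2dq$, and we can take $c=1/(2q)$.
\end{proof}

Our argument does not prove Corollary \ref{cor:cobham} when $\ell$ divides a power of $k$. We also leave open the following symmetric statement, for which Corollaries \ref{cor:two} and \ref{cor:cobham} provide evidence.

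\begin{conjecture}
A sequence which is context-free in two multiplicatively independent bases is eventually periodic.
\end{conjecture}

\section{Bases}\label{sec:bases}

For $k\in\NN$, let $\nu(k)=(\nu_2(k),\nu_3(k),\nu_5(k),\dots)\in\bigoplus_{i=1}^\infty\QQ$. Konieczny \cite[Cor.\ 3.4]{K2} showed that the bases $k\geq2$ in which a given sequence is asymptotically automatic are exactly those for which $\nu(k)$ lies in a certain vector subspace. He conjectured that every subspace occurs, and proposed a construction which depends on unproved properties of gaps between products of given primes. We prove the conjecture by a different construction.

\begin{theorem}\label{thm:bases}
For each vector subspace $V$ of $\bigoplus_{i=1}^\infty\QQ$ there is a sequence $\bb a$ over $\{0,1\}$ which is asymptotically $k$-automatic for precisely those $k\geq2$ that satisfy $\nu(k)\in V$.
\end{theorem}

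The sequence is assembled from functions of $t\log n\bmod1$, with $t$ chosen by Kronecker's theorem and changed from time to time. This idea appears in the counterexample of Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT} to the original form of Elliott's conjecture. Here the changes of $t$ have to be made gradually, since an abrupt change would affect a set of positive upper density.

\begin{proof}
Choose a $\QQ$-linear map $\theta\colon\bigoplus_{i=1}^\infty\QQ\to\RR$ with kernel $V$ whose image contains no non-zero rational number, and put $\theta_k=\theta(\nu(k))$. Thus $\theta_k=0$ if $\nu(k)\in V$, and $\theta_k$ is irrational otherwise. The logarithms of the primes are linearly independent over $\QQ$. By Kronecker's theorem, for each $j\in\NN$ there are real numbers $s_j,t_j\geq10$ with
\begin{equation}\label{eq:kronecker}
\norm{s_j\log k}<1/j,\qquad\norm{t_j\log k-\theta_k}<1/j\qquad\text{for all }1\leq k\leq j,
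\end{equation}
where $\norm\cdot$ is the distance to the nearest integer. Choose integers $N_j$ such that $N_{j+1}\geq N_j^4$ and $N_j\geq s_i,t_i$ for all $i\leq j+1$. For $j\geq2$ and $N_j\leq n<N_{j+1}$, put
\begin{equation}\label{eq:switch}
\tau(n)=
\begin{cases}
t_j&\text{if }\{s_j\log n\}<\dfrac{\log n}{\log N_j}-1,\\
t_{j-1}&\text{otherwise.}
\end{cases}
\end{equation}
Note that $\tau(n)=t_j$ for $N_j^2\leq n<N_{j+1}$. It follows that, for $j\geq3$, formula \eqref{eq:switch} is valid in the wider range $N_{j-1}^2\leq n<N_{j+1}$. Let $F(x)=\ind{\{x\}<1/2}$, and define $a_n=F(\tau(n)\log n)$ for $n\geq N_2$ and $a_n=0$ for $n<N_2$.

We will use the following estimate. If $J\subset\RR/\ZZ$ is an arc and $10\leq t\leq\sqrt N$, then
\begin{equation}\label{eq:arc}
\tfrac13N\abs J-\sqrt N\leq\#\{N\leq n<2N\mid t\log n\bmod1\in J\}\leq6N\abs J+3\sqrt N.
\end{equation}
Indeed, as $x$ runs over $[N,2N)$, the point $t\log x$ moves with speed between $t/(2N)$ and $t/N$. It visits $J$ at most $t+2$ times and crosses it completely at least $t/3$ times.

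\smallskip\noindent\textit{Claim.} For each $k\in\NN$ and $r\in\NN_0$, we have $a_{kn+r}=F(\tau(n)\log n+\theta_k)$ for almost all $n$.

\smallskip\noindent\textit{Proof.}
It suffices to show that there are $o(N)$ exceptions in $[N,2N)$. Let $N$ be large and choose $j$ with $N_{j-1}^2\leq N<N_j^2$. Then \eqref{eq:switch} applies with this $j$ throughout $[N,3kN]$, and the threshold $\log n/\log N_j-1$ varies there by $o(1)$. Since $s_j,t_{j-1},t_j\leq\sqrt N$ and $\log(kn+r)=\log n+\log k+O_{r}(1/N)$, it follows from \eqref{eq:kronecker} that, modulo $1$,
\[
s_j\log(kn+r)\equiv s_j\log n+o(1),\qquad t_i\log(kn+r)\equiv t_i\log n+\theta_k+o(1)
\]
for $i\in\{j-1,j\}$. Hence $\tau(kn+r)=\tau(n)$ and the asserted identity holds, unless one of $s_j\log n$, $t_{j-1}\log n$, $t_j\log n$ falls into one of $O(1)$ arcs of length $o(1)$ which do not depend on $n$. By \eqref{eq:arc}, this happens for $o(N)$ values of $n$.\hfill$\triangle$

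\smallskip
Apply the Claim to the powers of $k$, noting that $\theta_{k^i}=i\theta_k$. If $\nu(k)\in V$, then every element of $\mathcal N_k(\bb a)$ is asymptotically equal to $\bb a$, so $\bb a$ is asymptotically $k$-automatic.

If $\nu(k)\notin V$ and $i\neq i'$, then $(i-i')\theta_k$ is not an integer, so $F(x+i\theta_k)\neq F(x+i'\theta_k)$ for all $x$ in some arc $J$ of positive length. On $[N_j^2,2N_j^2)$ we have $\tau(n)=t_j$. The lower bound in \eqref{eq:arc} now shows that $a_{k^in}\neq a_{k^{i'}n}$ on a set of positive upper density. Thus $\mathcal N_k(\bb a)/{\simeq}$ is infinite.
\end{proof}

\end{document}
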